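# Persistence of self-interacting random walks beyond the three universality classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A self-interacting random walk on $\mathbb Z$ chooses each edge with a weight $w(n)$ that depends on the number $n$ of its earlier crossings. Three universality classes, each with an explicit persistence exponent, have been proposed to cover the monotone weights. We show that they do not, and we determine the decay of the survival probability for every non-decreasing weight. For $w(n)\sim n^\alpha$ with $0<\alpha<1$, the decay is generically a stretched exponential. Its exponent is $\min(\alpha,1-\alpha)/(2-\alpha)$, and we compute the constant in front. For repulsion, we prove the proposed exponents under explicit hypotheses and find new ones. In particular, monotone weights $w(n)\sim n^{-\gamma}$ produce every exponent in $[0,(\gamma+1)/2]$, not only $1/4$.

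---

The survival probability $S_k(t)$ of a walker started at the origin is the probability that it has not reached the site $k\ge1$ by time $t$. When $S_k(t)=t^{-\theta+o(1)}$, the number $\theta$ is the persistence exponent. Few such exponents are known for processes with memory [1].

A self-interacting random walk (SIRW) crosses one of its two adjacent edges at each step. It chooses an edge with probability proportional to $w(n)>0$, where $n$ counts the earlier crossings of that edge. Increasing weights attract the walker to its past, and decreasing weights repel it. Tóth obtained the scaling of these walks for several families of weights [2–4].

Brémont, Régnier, Voituriez and Bénichou [5] combined Tóth's Ray–Knight theorems with a scaling relation for splitting probabilities [6]. They found
$$
\theta=\frac\phi2\ \ (w\to\text{const}>0),\qquad \theta=\frac14\ \ (w\sim n^{-\gamma}),\qquad \theta=\frac{\kappa+1}{2(\kappa+2)}\ \ (w\sim e^{-\beta n^\kappa}),\tag{1}
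$$
and presented these three classes as covering the monotone weights. The first value had appeared in [7]. Their argument takes the continuum limit first, so it is not a proof at fixed $k$.

Related rigorous work concerns functional limits [8,9] and the ruin probability for exponential weights [10]. For $w(n)=n+a$, the return time has a tail of order $t^{-1/2}$ [11]. We know of no earlier determination of $S_k(t)$ for unbounded sublinear attraction.

To state our results, put $a_j=1/w(2j)$, $b_j=1/w(2j+1)$ and
$$
U_m=\sum_{j<m}a_j,\qquad D_m=\sum_{j<m}(a_j-b_j),\qquad s_m=\sum_{j<m}(a_j^2+b_j^2).
$$
For non-decreasing $w$, let $D=\lim D_m$ and $s=\lim s_m\le\infty$. One has $D>0$ unless $w(2j)=w(2j+1)$ for all $j$. When $D>0$, define
$$
H(p)=\begin{cases}p^2/2-Dp,& s=\infty,\\ s\,\psi(p/s),& s<\infty,\end{cases}\qquad
\psi(\lambda)=-\sum_{j\ge0}\ln[(1+\lambda a_j)(1-\lambda b_j)],
$$
where $-w(0)<\lambda<w(1)$. The function $H$ is strictly convex, with $H(0)=0$, $H'(0)=-D$, and one positive zero $p_0$.

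Let $\hat p=w(0)s\le\infty$. Let $p_*$ minimise $H$ on $[0,\hat p]$, and set $x_c=-H(p_*)$. For $0\le x\le x_c$, the set $\{p\in[0,\hat p]:H(p)\le-x\}$ is an interval $[p_-(x),p_+(x)]$. Its length $\ell(x)$ is concave, with $\ell(0)=\min(p_0,\hat p)$ and $\ell(x_c)=0$. Finally, set
$$
\delta_m=\frac{a_{m-1}}{s_m},\qquad W_m=\sum_{j=1}^m\delta_j,\qquad G_m=2ms_m,
$$
$$
J(t)=\min_{N\ge1}\ \max_{0\le\mu\le x_c/G_N}\Big[\mu t+\sum_{m=1}^N\delta_m\,\ell(\mu G_m)\Big].\tag{2}
$$

**Theorem 1 (attraction).** *Let $w$ be non-decreasing with $\sum 1/w(n)=\infty$, and fix $k\ge1$.*

*(a) If $w$ is unbounded and $D>0$, then $-\ln S_k(t)\sim J(t)$.*

*(b) Otherwise $S_k(t)=U_N^{-\phi+o(1)}$, where $N$ is the least integer with $NU_N^2/s_N\ge t$. Here $\phi=1+Dw(\infty)$, read as $1$ if $D=0$. For bounded $w$ this gives $\theta=\phi/2$.*

If $\sum1/w(n)<\infty$, the walker stays on the edge $\{-1,0\}$ forever with positive probability [12]. Thus every non-decreasing weight is covered, with no regularity assumption.

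The table evaluates (2) for several weights with $D>0$. In it, $K_\alpha=\int_0^1(1-u^{(2-2\alpha)/\alpha})^{1/2}du$, and $\lambda_*$ is the smaller of $w(0)$ and the positive zero of $\psi$.

| $w(n)\sim$ | $-\ln S_k(t)\sim$ |
|---|---|
| $\ln n$ | $\frac D8\ln^2t$ |
| $n^\alpha,\ 0<\alpha<\frac12$ | $\frac{(2-\alpha)(1-2\alpha)DK_\alpha}{2\alpha(1-\alpha)}\Big(\frac{(1-\alpha)Dt}{K_\alpha}\Big)^{\alpha/(2-\alpha)}$ |
| $n^{1/2}$ | $\frac{9\pi D}{8}\,\frac{(2Dt/\pi)^{1/3}}{\ln t}$ |
| $n^\alpha,\ \frac12<\alpha<1$ | $\frac{2-\alpha}{2-2\alpha}\Big(\int_0^{\lambda_*}(-\psi)^{1-\alpha}d\lambda\Big)^{1/(2-\alpha)}(2t)^{(1-\alpha)/(2-\alpha)}$ |
| $n$ | $\frac{\lambda_*}2\ln t$ |
| $n\ln n$ | $\frac{\lambda_*}2\ln\ln t$ |

**Theorem 2 (repulsion).** *Let $w$ be non-increasing, and fix $k\ge1$. In each of the following cases, $S_k(t)=t^{-\theta+o(1)}$.*

*(a) If $w$ is regularly varying with index $-\gamma\le0$ and $-w(2m)D_m\to\sigma$, then*
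$$\theta=\tfrac12\max\{0,\ \gamma+1-(2\gamma+1)\sigma\}.$$

*(b) If $\rho_n=w(n)/w(n+1)-1$ satisfies $\rho_{n+1}/\rho_n=1+(\kappa-1)/n+O(n^{-1-\epsilon_0})$ with $\kappa,\epsilon_0>0$, then*
$$\theta=\frac{\kappa+1}{2(\kappa+2)}.$$

*(c) If $w(n)=e^{-\beta n^\kappa}$ with $\beta>0$ and $\kappa>1$, then $\theta=1/2$.*

The proofs have two steps. We first write the hitting time as the area under a Markov chain of local times. We then estimate the tail of this area directly on the lattice.

Theorem 1(a) is proved below. The idea that one optimal excursion produces a large area, and the use of a time-dependent tilt, come from work on random walks and diffusions [13,14]. Theorems 1(b) and 2 are proved in the Supplementary Material (SM) with Lyapunov functions, in the spirit of [15]. Throughout, $c$ and $C$ are positive constants that may change from line to line.

***The local time chain.*** Let $e_j,e_j'$ be independent unit exponentials, and put $A_n=\sum_{j<n}a_je_j$ and $B_n=\sum_{j<n}b_je'_j$. Let $T_k$ be the hitting time of $k$, and let $Z_l$ count the jumps from $-l$ to $-l-1$ before $T_k$.

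By the urn representation recalled in SM 1, $Z$ is a stochastically monotone Markov chain absorbed at $0$, and
$$
P_m(Z_1\ge n)=P(A_n<B_m),\qquad \mathcal A+k\le T_k\le\mathcal A+k+2kZ^*,\qquad \mathcal A=2\sum_{l\ge0}Z_l.\tag{3}
$$
Here $Z^*\ge Z_0$ is the largest number of left jumps made from one of the sites $0,\dots,k-1$. We write $M=\sup_lZ_l$, and $\Delta f=f(Z_1)-f(m)$ under $P_m$.

We need two tools. First, let $\Gamma(m)$ be the expected number of visits to $\{1,\dots,m_0\}$, starting from $m$. Each of these states leads to $0$ in one step with positive probability. Hence $\Gamma$ is bounded, and
$$
E_m\Delta\Gamma=-\mathbf 1_{\{1\le m\le m_0\}}.\tag{4}
$$
Second, if $f\geq0$ is strictly increasing and $f(m)\le E_mf(Z_1)<\infty$ for large $m$, then (SM 1)
$$
P(M\ge N)\ge c/E_Nf(Z_1)\quad\text{for large }N.\tag{5}
$$

From now on, assume the hypotheses of Theorem 1(a). The next lemma says that $W_Z$ behaves like a Lévy process with exponent $H$, run with the clock $\sum_l1/s_{Z_l}$. It is proved in SM 2.

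**Lemma 1.** *As $m\to\infty$, $s_m\ln E_me^{p\Delta W}\to H(p)$ locally uniformly in the domain of $H$, and the first derivatives in $p$ also converge. Moreover,*
$$E_m\big[(\Delta W)^2e^{p_0(\Delta W)_+}\big]\le C/s_m.$$
*The initial values satisfy $Ee^{pW_{Z^*}}<\infty$ for $p<\hat p$, and $P(Z_0\ge n)\ge e^{-w(0)U_n}$.*

Since $s_m\le2a_0U_m$ and $U_m\to\infty$, we have $W_m\to\infty$. Definition (2) gives
$$
\min_N\max\{\ell(0)W_N,\ x_ct/G_N\}\le J(t)\le\min_N\{\ell(0)W_N+x_ct/G_N\}.\tag{6}
$$
Therefore $J(t)\to\infty$ and $J(t)=o(t)$. Also, $J(t)/t$ is non-increasing.

***Upper bound on the survival probability.*** Fix a small $\varepsilon>0$. Given $N$ and $0\le\mu\le x_c/G_N$, put $\pi_\pm(u)=p_\pm(\mu G_m)$ on $(W_{m-1},W_m]$ for $m\le N$, and $\pi_\pm=p_*$ beyond $W_N$. For $R\ge1$, define $F_\pm$ by $F_\pm(0)=0$ and
$$
F_+'(u)=(1-\varepsilon)\pi_+(u)+\frac{\varepsilon\ell(0)}2,\qquad
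F_-'(u)=\frac{1-\varepsilon}R\int_u^{u+R}\pi_-+\frac{\varepsilon\ell(0)}2 .
$$
By convexity of $H$, the left slope $p$ of either function at $W_m$ satisfies
$$H(p)\le-(1-\varepsilon)\mu G_m+\varepsilon H(\ell(0)/2),$$
and the last term is negative.

The function $F_+$ is concave, so $\Delta F_+\le p\Delta W$. The function $F_-$ is convex. Its slope lies in $[0,p_0]$ and has Lipschitz constant at most $p_0/R$, so
$$e^{\Delta F_-}\le e^{p\Delta W}+\frac{p_0}R(\Delta W)^2e^{p_0(\Delta W)_+}.$$
Put $\mu'=(1-\varepsilon)\mu$. By Lemma 1, we can choose $R,m_0,c$ independently of $N$ and $\mu$ so that
$$
e^{2\mu'm}E_me^{\Delta F_\pm}\le1-c/s_m\qquad(m_0<m\le N).\tag{7}
$$

To treat the small states, let $V_\pm(m)=e^{F_\pm(W_m)}+C_1\Gamma(m)$. We claim that, for large $C_1$ and all sufficiently small $\mu$,
$$
e^{2\mu'm}E_mV_\pm(Z_1)\le V_\pm(m)\qquad(1\le m\le N).\tag{8}
$$
For $m\le m_0$ this follows from (4). For $m>m_0$, the term $C_1\Gamma$ creates an excess of at most $C\mu G_m/s_m$, while (7) leaves a margin of at least $c\,e^{\varepsilon\ell(0)W_m/2}/s_m$. The margin wins for large $m$ because $\mu G_m\le x_c$. It wins for the remaining $m$ because $\mu$ is small. This proves (8), which holds for all admissible $\mu$ once $N\ge N_0(\varepsilon)$.

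Thus $\exp(2\mu'\sum_{i<l}Z_i)\,V_\pm(Z_l)$ are supermartingales until $Z$ exceeds $N$. Also $EV_+(Z_0)\le C$, because $F_+'\le(1-\varepsilon/2)\ell(0)<\hat p$.

Consider the event $h\le W_M<h+1$ for an integer $h$. Let $N$ be the largest index with $W_N<h+1$, and suppose $N\ge N_0$. Apply the first supermartingale until $W_Z$ reaches $h$, and the second from then until absorption. This gives
$$
E[e^{\mu'\mathcal A};\,h\le W_M<h+1]\le Ce^{F_-(W_N)-F_+(W_N)}\le C\exp\Big[-(1-\varepsilon)\sum_{m\le N}\delta_m\ell(\mu G_m)\Big].
$$
The averaging in $F_-$ costs at most $p_0R$, which is absorbed in $C$. Apply Markov's inequality with the best $\mu$ for this $N$. The probability that this event occurs together with $\mathcal A>t$ is then at most $Ce^{-(1-\varepsilon)J(t)}$.

There are $O(J)$ values of $h$ below $J/\ell(0)$. Using $V_+$ with $\mu=0$ gives $P(W_M\ge J/\ell(0))\le Ce^{-(1-\varepsilon)J}$. The event $\{M<N_0,\ \mathcal A>t\}$ has probability at most $Ce^{-ct}$. Altogether,
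$$P(\mathcal A>t)\le e^{-(1-2\varepsilon)J(t)}\quad\text{for large }t.$$

Finally, (6) gives $J(t)\le\ell(0)W_{\lceil\varepsilon t\rceil}+C$. By Lemma 1, $P(Z^*\ge\varepsilon t)\le Ce^{-(1-\varepsilon)J(t)}$. Now use (3) and the monotonicity of $J(t)/t$, and let $\varepsilon\to0$. We obtain $-\ln S_k(t)\ge(1-o(1))J(t)$.

***Lower bound from the optimal profile.*** Take $N$ and $\mu$ optimal in (2), and put $x_m=\mu G_m$ and $p_m^\pm=p_\pm(x_m)$. The maximisation in $\mu$ is concave. Hence there are supergradients $-v_m/\delta_m$ of $\ell$ at $x_m$ such that $\sum v_mG_m\ge t$, with equality if $\mu>0$. (At $\mu=0$ we take right derivatives.) Therefore
$$
J=\sum_{m\le N}[\delta_m\ell(x_m)+v_mx_m].
$$
Write $v_m=v_m^++v_m^-$, with $v_m^-=\delta_m/|H'(p_m^-)|$. Then $-v_m^+/\delta_m$ is a supergradient of $p_+$ at $x_m$, which implies:

- $v_m^+\ge0$, and $v_m^+=0$ unless $H(p_m^+)=-x_m$;
- $v_m^+H'(p_m^+)\le\delta_m$, with equality unless $p_m^+=\hat p$.

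Let $p(u)$ take the values $p_1^+,\dots,p_N^+,p_N^-,\dots,p_1^-$ in this order, for the corresponding durations $v_m^\pm$. It is non-increasing. Call the total duration $u_*$, and set
$$
z=\sum_m[\delta_m-v_m^+H'(p_m^+)]\ge0,\qquad X(u)=z+\int_0^uH'(p).
$$
The path $X$ starts at $z$, passes through $W_N$, and ends at $0$. During both stages with label $m$ it is at least $W_{m-1}$. If $s=\infty$, then $z=0$, and we read $\hat pz$ as $0$. The two properties above give
$$
\hat pz+\int_0^{u_*}[pH'(p)-H(p)]\,du=J.\tag{9}
$$

We also have $u_*\le CJ$. Indeed, where $p\ge p_*/2$, the integrand in (9) is bounded below by a positive constant. Elsewhere $X$ descends at a speed bounded below, from a height at most $W_N\le J/\ell(0)$.

The chain reaches $W_Z\ge z+2\varepsilon J$ with probability at least $c\,e^{-\hat pz-C\varepsilon J}$. For $s<\infty$, this follows from the last assertion of Lemma 1, since $w(0)U_n\le\hat pW_n$. For $s=\infty$, it follows from (5) with $f=e^{2p_0W}$.

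Restart the chain at that moment, and define the clock $u_l=\sum_{i<l}1/s_{Z_i}$. Tilt step $l$ by the normalised factor $e^{p(u_l)\Delta W}$. Stop when $u_l\ge u_*$, extending $X$ as a constant after $u_*$, or when
$$
Y_l=W_{Z_l}-W_{Z_0}-X(u_l)+z
$$
leaves $[-\varepsilon J,\varepsilon J]$. Before stopping, $W_Z$ is at least $\varepsilon J$, so the errors in Lemma 1 are uniformly small. It is also bounded above, so the stopping time is finite.

Under the tilt, a step has mean $(H'(p(u_l))+o(1))/s_{Z_l}$ and variance at most $C/s_{Z_l}$. Replacing sums over steps by integrals costs $O(1)$, since $p(u)$ is monotone and the mesh is bounded. Thus $Y$ is a martingale of variance $O(J)$, up to an error $o(J)$. By Doob's inequality, it stays in its interval with probability tending to one.

In the same way, the logarithm of the likelihood ratio equals $\int(pH'-H)+o(J)$ plus a martingale of variance $O(J)$. Undo the tilt and use (9). The whole scenario has probability at least $e^{-(1+C\varepsilon)J}$ for large $t$.

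In this scenario, $W_{Z_l}\ge X(u)+\varepsilon J-C$ for $u\in[u_l,u_{l+1})$. Hence $Z_l\ge m$ whenever $u$ lies in a stage with label $m$. It follows that
$$
\mathcal A\ge\sum_lG_{Z_l}(u_{l+1}-u_l)\ge\sum_mv_mG_m\ge t.
$$
Together with (3), this proves Theorem 1(a). ∎

***The decay laws from the action.*** The first row of the table and its last two rows follow from (6). The relevant asymptotics are:

- for $w\sim\ln n$: $W_N\sim\frac14\ln^2N$, $G_N=N^{2+o(1)}$ and $\ell(0)=2D$;
- for $w\sim n$: $\ell(0)W_N\sim\frac{\lambda_*}2\ln N$ and $G_N\asymp N$;
- for $w\sim n\ln n$: $\ell(0)W_N\sim\frac{\lambda_*}2\ln\ln N$ and $G_N\asymp N$.

For $w\sim n^\alpha$ with $0<\alpha<1$, put $L=2N$. Then $G$ is a regularly varying function of $W$, with an index $\eta$:

| | $W_N\sim$ | $G_N\sim$ | $\eta$ |
|---|---|---|---|
| $\alpha<\frac12$ | $\frac{1-2\alpha}{2\alpha}L^\alpha$ | $\frac{L^{2-2\alpha}}{1-2\alpha}$ | $\frac{2-2\alpha}\alpha$ |
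| $\alpha=\frac12$ | $L^{1/2}/\ln L$ | $L\ln L$ | $2$ |
| $\alpha>\frac12$ | $\frac{L^{1-\alpha}}{2(1-\alpha)s}$ | $sL$ | $\frac1{1-\alpha}$ |

With $x=\mu G_N$, the bracket in (2) equals $xt/G_N+W_N(\Lambda(x)+o(1))$ uniformly in $x$, where $\Lambda(x)=\int_0^1\ell(xu^\eta)du$. Put $I=\Lambda(x_c)$. Choosing $x=x_c$ and minimising over $N$ gives the lower bound in
$$
J\sim(1+1/\eta)\,I\,W_N,\qquad\text{where }W_NG_N\sim\eta x_ct/I.
$$
The function $\Lambda$ is concave and $\Lambda'(x_c)=-I/(\eta x_c)$. So for this $N$ the choice $x=x_c$ is asymptotically optimal, which gives the upper bound.

For $\alpha\le1/2$, we have $x_c=D^2/2$ and $I=2DK_\alpha$, with $K_{1/2}=\pi/4$. For $\alpha>1/2$, Fubini's theorem gives $I=\int_0^{\ell(0)}(-H/x_c)^{1-\alpha}dp$. Substitution yields the three remaining rows.

We close with five comments.

(i) The values (1) are now proved at fixed $k$ for the standard weights. Theorems 1(b) and 2(a) give $\phi/2$ for every monotone weight with a finite positive limit. The weight $(n+1)^{-\gamma}$ has $\sigma=1/2$, hence $\theta=1/4$. Theorem 2(b) covers $e^{-\beta n^\kappa}$ for $0<\kappa\le1$.

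(ii) The leading asymptotics of a monotone weight do not determine its class. For $\gamma>0$ and $\sigma\in[0,1]$, take $a_j=(2j+1)^\gamma$ and $b_j=(1-\sigma)a_j+\sigma a_{j+1}$. This weight is non-increasing and equivalent to $n^{-\gamma}$, yet $\theta$ sweeps out $[0,(\gamma+1)/2]$. There is no conflict with [3], whose hypothesis on the subleading terms forces $\sigma=1/2$.

(iii) The last formula in (1) fails for $\kappa>1$, where the exponent is $1/2$. Exponents between $1/3$ and $1/2$ come instead from factorial weights: $w(n)=(n!)^{-a}$ with $a>0$ has $\theta=(a+2)/(2a+6)$.

(iv) The stretching exponent $\min(\alpha,1-\alpha)/(2-\alpha)$ is largest at $\alpha=1/2$. Below this point, the constant depends on the details of $w$ only through $D$. Above it, all of $\psi$ matters.

(v) For $w(n)=n+a$ one has $\psi(1)=0$, so $\theta=\min(a,1)/2$. The return time has exponent $1/2$ for every $a$ [11]. The difference for $a<1$ comes from trapping on the edge $\{-1,0\}$.

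These results give the leading order of $\ln S_k(t)$ for every attractive SIRW and for three broad families of repulsive ones. They do not give the prefactors of $S_k(t)$, and irregular repulsive weights outside Theorem 2 are not covered.

## Supplementary material

Throughout, $w$ is monotone and $\sum1/w(n)=\infty$.

### 1 General results on the local time chain

**Urns.** We use Rubin's exponential clocks [12], as in [3], independently at each site. At a negative site, left jumps ring at the times $A_n$ and right jumps at the times $B_n$. At a positive site the roles are exchanged. At $0$, the two directions use independent copies of $A$.

Set the count at $k$ to zero and move left. Given the count $m$ at $x+1$, define the count at $x$ as the number of left rings before the $(m+1)$th right ring if $x\ge0$. If $x<0$, use the $m$th right ring instead.

By induction, the number of left jumps from a site before $T_k$ never exceeds its count. The two agree when $T_k<\infty$. So $T_k$ equals $k$ plus twice the sum of the counts, whether finite or infinite. This proves (3).

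**Tóth's identity** ([3]; also Eq. (2) in the SM of [5]). For $\lambda<\min_{j<m}1/b_j$ such that all $1+\lambda a_j$ are positive,
$$
E_m\prod_{j<Z_1}(1+\lambda a_j)=\prod_{j<m}(1-\lambda b_j)^{-1}.\tag{S1}
$$
The same identity holds for the other pairs of clocks. Write $U^{(2)}_m=\sum_{j<m}a_j^2$. Expanding to second order at $\lambda=0^+$ gives
$$
E_m\Delta U=-D_m,\qquad E_m(\Delta U)^2=s_m+D_m^2+E_m\Delta U^{(2)}\ \ge\ \sum_{j<m}b_j^2.\tag{S2}
$$

For non-decreasing $w$, take $\lambda=\pm1/(2\sqrt{s_m})$ and divide (S1) by $\prod_{j<m}(1+\lambda a_j)$. The right side is at most $e^{|\lambda|D+\lambda^2s_m}\le C$. Since $|\ln(1+\lambda a_j)|\ge|\lambda|a_j/2$, we obtain
$$
E_m\exp\frac{|\Delta U|}{4\sqrt{s_m}}\le C.\tag{S3}
$$
As $|\Delta U^{(2)}|\le a_0|\Delta U|$, it follows that $E_m(\Delta U)^2\asymp s_m$, and that $E_m(\Delta U)^2\sim s_m$ if $s=\infty$.

Also, $U^{(2)}_m/U_m$ is non-increasing and $U^{(2)}_m\le s_m\le2U^{(2)}_m$. Hence
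$$
s_j/U_j\ge s_m/(2U_m)\qquad(1\le j\le m).\tag{S4}
$$

**Initial values.** The first right ring at $0$ occurs at a time $a_0e_0$, so
$$P(Z_0\ge n)\ge\prod_{j<n}(1+w(0)a_j)^{-1}\ge e^{-w(0)U_n}.$$
For upper bounds, we iterate over the $k$ initial sites.

- If $w$ increases to infinity, the analogue of (S1) at these sites holds for $0\le\lambda<w(0)$. Both products have the form $e^{(\lambda+o(1))U}$. Hence $Ee^{\lambda U_{Z^*}}<\infty$ for all $\lambda<w(0)$.
- If $w$ is non-decreasing and bounded, the same iteration gives this for small $\lambda>0$.
- If $w$ is non-increasing, each of the first $m+1$ right jumps has probability at least $1/2$ once $m+1$ left jumps have been made. So $Z^*$ has an exponential tail.
- In Theorem 2(c), a count exceeds the preceding count $m$ by $i\geq1$ or more with probability at most $EA_{m+1}/a_{m+i-1}\le Ce^{-\beta(2i-2)^\kappa}$. So $P(Z^*\ge n)\le Ce^{-cn^\kappa}$.

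**Proof of (5).** In terms of densities, the kernel is
$$P_m(Z_1=n)=a_n\int f_{A_{n+1}}(u)f_{B_m}(u)\,du.$$
Adding an independent positive variable to a variable with log-concave density increases it in the likelihood ratio order. Both families of densities are therefore totally positive of order two, and so is the kernel, by the composition formula [16]. Consequently, the law of $Z_1$ conditioned on $Z_1\ge N$ increases stochastically with $m$.

Next, $P_N(Z_1\ge N)\ge c$. For non-increasing $w$, this probability is at least $1/2$. For non-decreasing $w$, $A_N$ is stochastically smaller than $a_0e$ plus an independent copy of $B_N$. The probability is then at least $\frac12P(b_0(e'-e'')>a_0e)$, where $e,e',e''$ are independent unit exponentials.

It follows that the value of $f$ on first entry into $[N,\infty)$ from below has conditional mean at most $CE_Nf(Z_1)$. Choose $m_0$ beyond which $f$ is subharmonic. Start at $m_0+1$, a value that $Z_0$ takes with positive probability, and stop on leaving $(m_0,N)$. Optional stopping gives
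$$f(m_0+1)-f(m_0)\le C\,P_{m_0+1}(M\ge N)\,E_Nf(Z_1),$$
which proves (5).

### 2 Proof of Lemma 1

The claims on initial values follow from SM 1, since $W_n/U_n\to1/s$, with $1/\infty=0$.

**The case $s<\infty$.** Put $\lambda=p/s$ and $\Xi=\Delta\sum_{j<\,\cdot}\ln(1+\lambda a_j)$. By (S1), $E_me^\Xi\to e^{\psi(\lambda)}$.

Since $\sum a_j^2<\infty$, we have $\Xi=\lambda\Delta U+O(1)$. Thus $E_me^{\lambda'\Delta U}$ is bounded in $m$ for every $\lambda'$ in the domain of $\psi$. In particular $\Delta U$ is tight, and $Z_1\to\infty$ in probability.

Now $p\delta_{j+1}-\ln(1+\lambda a_j)=o(a_j)$. For each $\varepsilon>0$, there is therefore an $n_\varepsilon$ such that
$$|p\Delta W-\Xi|\le\varepsilon|\Delta U|+C_\varepsilon\mathbf 1_{\{Z_1<n_\varepsilon\}}$$
for large $m$. So $p\Delta W-\Xi\to0$ in probability, and $e^{p\Delta W}$ and $e^\Xi$ are uniformly integrable. Hence $E_me^{p\Delta W}\to e^{\psi(\lambda)}$.

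**The case $s=\infty$.** Consider first the event $|\Delta U|\le s_m^{2/3}$. There $Z_1$ is uniformly large, because $s_m\le2a_0U_m$. Since $a_j\to0$, we have $s_j-s_m=o(|\Delta U|)$ for $j$ between $m$ and $Z_1$. Therefore
$$
e^{p\Delta W}-1=\frac{p\,\Delta U}{s_m}+\Big(\frac{p^2}2+o(1)\Big)\frac{(\Delta U)^2}{s_m^2}.
$$

For the complementary event, (S4) and $s_j\ge s_1$ give $s_j\ge c(s_mU_j/U_m)^{2/3}$. Summing, we get $W_m\le CU_ms_m^{-2/3}$. As $W$ is a concave function of $U$, it follows that $|\Delta W|\le C|\Delta U|s_m^{-2/3}$ for jumps in either direction. By (S3), this event contributes $O(e^{-cs_m^{1/6}})$ to all the expectations involved.

Now (S2) gives $E_me^{p\Delta W}=1+(H(p)+o(1))/s_m$.

**Uniformity and the second moment.** Convexity upgrades pointwise convergence to locally uniform convergence of the functions and their derivatives. Choose $p'>p_0$ and $-p''<0$ in the domain of $H$. For all real $x$,
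$$
x^2e^{p_0x_+}\le C\Big[\frac{e^{p'x}-1}{p'}+\frac{e^{-p''x}-1}{p''}\Big].
$$
At $x=\Delta W$, the right side has expectation $O(1/s_m)$. ∎

### 3 From one-step estimates to persistence exponents

**Lemma 2.** *Let $0=y_0<y_1<\cdots$ tend to infinity, with $\ln y_{m+1}\sim\ln y_m$. Let $\tau_m>0$ be such that $\tau_m/y_m^{c_0}$ is non-decreasing up to a constant factor, for some $c_0>0$. Let $\nu\in\mathbb R$ and $\nu_+=\max(\nu,0)$. Suppose that for each $q\in(0,\nu_++\frac12)$ with $q\ne\nu$, we have $Ey_{Z^*}^q<\infty$ and*
$$
E_m\Delta(y^q)=\operatorname{sgn}(q-\nu)\,y_m^{q+o(1)}/\tau_m.\tag{S5}
$$
*Then $S_k(t)=y_{N(t)}^{-\nu_++o(1)}$, where $N(t)=\min\{m:m\tau_m\ge t\}$.*

*Proof.* The upper bound is trivial if $\nu\le0$, so let $0<q<\nu$. By (4) and (S5), the function $y^q+C\Gamma$ has drift at most $-1/\tau_m$ at every $m\ge1$, for suitable $m_0$ and $C$. Taking $q=\nu-\varepsilon$ gives
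$$P(\max(M,Z^*)\ge N)\le Cy_N^{-\nu+\varepsilon}.$$

Taking $q=\varepsilon$ shows that the mean exit time from $\{1,\dots,N-1\}$ is at most $Cy_N^\varepsilon\tau_N$, from every starting point. By the Markov property, this time exceeds $y_N^{2\varepsilon}\tau_N$ with probability at most $Ce^{-cy_N^\varepsilon}$. Thus $T_k\le CN\tau_Ny_N^{2\varepsilon}$, except with probability $Cy_N^{-\nu+\varepsilon}$. Choose $N$ with $y_N=y_{N(t)}^{1-3\varepsilon/c_0+o(1)}$. This bound on $T_k$ is then less than $t$.

For the lower bound, let $N'$ be the first index with $y_{N'}\ge2y_N$. Applying (5) to $y^{\nu_++\varepsilon}$ gives $P(M\ge N')\ge y_N^{-\nu_+-2\varepsilon}$ for large $N$.

Choose a small $q>0$ with $2q<c_0$, such that (S5) applies to both $q$ and $2q$. The function $(y^q-y_{N'}^q)^2$ has drift at most $y_N^{2q+o(1)}/\tau_N$ on $[N,\infty)$, and it is at least $cy_N^{2q}$ below $N$. By optional stopping, the chain started at $N'$ stays at or above $N$ for $\tau_Ny_N^{-\varepsilon}$ steps with probability tending to one. Monotonicity gives the same from higher starting points.

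On this event, $\mathcal A\ge N\tau_Ny_N^{-\varepsilon}$. This exceeds $t$ when $y_N=y_{N(t)}^{1+2\varepsilon/c_0+o(1)}$ and $\varepsilon$ is small. Letting $\varepsilon\to0$ completes the proof. ∎

Put $\xi=\Delta y/y_m$. By Taylor's formula, (S5) holds whenever
$$
E_m\xi^2\asymp\frac1{\tau_m},\qquad \frac{2E_m\xi}{E_m\xi^2}\to1-\nu,\qquad E_m|\xi|^j=o(1/\tau_m)\quad(j\ge3).\tag{S6}
$$

### 4 The power-law classes

In each case, the required moments of $y_{Z^*}$ are finite by SM 1.

#### 4.1 Bounded attraction, or $D=0$

Take $y=U$ and $\tau=U^2/s_m$. By (S4), we may take $c_0=1$. Equations (S2) and (S3) give $E_m\xi^2\asymp1/\tau_m$ and $E_m|\xi|^j=O(\tau_m^{-j/2})$.

If $D=0$, the drift vanishes and $\nu=1$. If $w$ is bounded, then $s_m\sim2U_m/w(\infty)$, so
$$1-\nu=\lim(-2D_mU_m/s_m)=-Dw(\infty).$$
Thus $\nu=\phi$, and Lemma 2 proves Theorem 1(b).

#### 4.2 Regularly varying repulsion

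Take $y=U$ and $\tau_m=m$. Let $\bar n=\max(n,m)$. By monotonicity and regular variation, the mean of $A_n-B_m$ has the sign of $n-m$ and size at least $c|n-m|a_{\bar n}$ whenever $|n-m|\ge2$. Its $2j$th central moment is at most $C_j(\bar n\,a_{\bar n}^2)^j$.

By Markov's inequality, the corresponding tail probability in (3) is at most $C_j(\bar n/(n-m)^2)^j$. So all moments of $\Delta Z/\sqrt m$ are bounded.

Potter's bounds for regularly varying sequences now give $E_m|\xi|^j=O(m^{-j/2})$ and $E_m\Delta U^{(2)}=o(s_m)$. Moreover,
$$
U_m\sim\frac{ma_m}{\gamma+1},\qquad s_m\sim\frac{2ma_m^2}{2\gamma+1},\qquad D_m=-(\sigma+o(1))a_m.
$$
By (S2), condition (S6) holds with $1-\nu=\sigma(2\gamma+1)/(\gamma+1)$. Since $N(t)\asymp\sqrt t$, Lemma 2 gives $\theta=(\gamma+1)\nu_+/2$. This is Theorem 2(a).

#### 4.3 From stretched exponential to factorial repulsion

The hypothesis of Theorem 2(b) implies $\rho_n\sim cn^{\kappa-1}$. We verify (S6) with $y_m=m$, $\tau_m=m^{\kappa+1}$ and $\nu=(\kappa+1)/2$. Lemma 2 then gives $\theta=\nu/(\kappa+2)$, as required.

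Put $\omega_i=w(n)/w(n-i)$ for $0\le i\le n$, and $\omega_i=0$ for $i>n$. For odd $d\ge1$, set $\chi_i=1$ for even $i$, $\chi_i=0$ for odd $i<d$, and $\chi_i=-1$ for odd $i\ge d$. Define
$$Q_d(n)=P\Big(\sum_i\chi_i\omega_ie_i<0\Big).$$
By (3),
$$
P_m\big(\Delta Z\ge\tfrac{d+1}2\big)=Q_d(2m+d-1),\qquad P_m\big(\Delta Z\le-\tfrac{d+1}2\big)=Q_d(2m-1).
$$
Summing over odd $d$,
$$
E_m\Delta Z=\sum_d[Q_d(2m+d-1)-Q_d(2m-1)],\qquad E_m(\Delta Z)^2=\sum_dd\,[Q_d(2m+d-1)+Q_d(2m-1)].\tag{S7}
$$

Write $\nabla$ for the increment from $n$ to $n+1$. The density of $e_0$ is at most $1$, so
$$
Q_d\le\sum_{i\ge d}\omega_i,\qquad|\nabla Q_d|\le\sum_{i\ge1,\ \chi_i\ne0}|\nabla\omega_i|.\tag{S8}
$$
For $i\le n$, we also have $\nabla\omega_i=\omega_i\big(\frac{1+\rho_{n-i}}{1+\rho_n}-1\big)$. Below, $n\sim2m$, and "negligible" means smaller than every power of $n$.

**The case $\kappa=1$.** Here $\omega_i\le Ce^{-ci}$, so the terms with $d>\ln^2n$ are negligible and all moments of $\Delta Z$ are bounded. Also $Q_1\ge c$, because $\omega_1\ge c$ and $\sum\omega_i\le C$.

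By (S8), $|\nabla Q_d|=O(n^{-1-\epsilon_0})$. Thus $E_m\Delta Z=o(1/m)$ and $E_m(\Delta Z)^2\asymp1$, which gives (S6).

**The case $\kappa>1$.** Again the terms with $d>\ln^2n$ are negligible. For $i\le n/2$, we have $\omega_i\le(C/\rho_n)^i$ and $|\nabla\omega_i|\le Ci\omega_i/n$. Larger $i$ are negligible.

For $d\ge3$ the index $i=1$ is absent, so $Q_d=O(\rho_n^{-3})$ and $\nabla Q_d=O(\rho_n^{-2}/n)$. For $d=1$,
$$
Q_1=E[1-e^{-\Theta_+}],\qquad \Theta=\omega_1e_1-\omega_2e_2+\cdots.\tag{S9}
$$
Hence $Q_1\sim1/\rho_n$ and $\partial Q_1/\partial\omega_1=E[e_1e^{-\Theta};\Theta>0]\to1$. The other partial derivatives are bounded by $1$. It follows that $\nabla Q_1\sim\nabla\omega_1\sim(1-\kappa)/(n\rho_n)$.

Now (S7) gives $E_m\Delta Z\sim(1-\kappa)/(n\rho_n)$ and $E_m(\Delta Z)^2\sim2/\rho_n$. Higher moments are $O(1/\rho_n)$. This proves (S6).

**The case $\kappa<1$.** Put $g=\ln(1+\rho_n)\asymp n^{\kappa-1}$. Indices $i>g^{-1}\ln^2n$ are negligible. For the others, uniformly,
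$$
\omega_i=e^{-(1+o(1))ig},\qquad \nabla\omega_i=(1-\kappa+o(1))\,\omega_i\,ig/n.
$$
Successive values of $\nabla\omega_i/\omega_i$ differ by $O(g/n)$, and $\omega_i$ is monotone. So the sequence $\nabla\omega_i$ has total variation $O(1/n)$, which bounds its alternating sum. For $d\le g^{-1/2}\ln^2n$, we obtain
$$
\sum\chi_i\omega_i=\frac d2(1+o(1))+O(1),\qquad\sum\chi_i^2\omega_i^2\sim\frac1{2g},
$$
$$
\sum\chi_i\nabla\omega_i=O\Big(\frac{\ln^4n}n\Big),\qquad\sum\chi_i^2\omega_i\nabla\omega_i\sim\frac{1-\kappa}{4gn}.\tag{S10}
$$

Put $x=d\sqrt{g/2}$. Laplace inversion gives
$$
Q_d=\frac1{2\pi\mathrm i}\int_{\operatorname{Re}z=1}\mathcal M(z)\frac{dz}z,\qquad \mathcal M(z)=\prod_i(1+z\sqrt{2g}\,\chi_i\omega_i)^{-1}.
$$
By (S10), $\mathcal M(z)=e^{-zx+z^2/2}+o(1)$ for bounded $x$ and $z$, and $\mathcal M(1)\le Ce^{-x/2}$. At least $c/g$ of the numbers $\chi_i\omega_i$ exceed a positive constant, so
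$$|\mathcal M(1+\mathrm iu)|\le Ce^{-x/2}(1+cu^2)^{-2}.$$

Now replace $\omega_i$ by $\omega_i+\lambda\nabla\omega_i$ for $0\le\lambda\le1$, keeping $g$ fixed. The same estimates hold along this interpolation, and
$$
\partial_\lambda\ln\mathcal M=-z\sqrt{2g}\sum\chi_i\nabla\omega_i+2gz^2\sum\frac{\chi_i^2\omega_i\nabla\omega_i}{1+z\sqrt{2g}\,\chi_i\omega_i}.
$$
By (S10), $n\,\partial_\lambda\ln\mathcal M$ tends to $(1-\kappa)z^2/2$ and is bounded by $C|z|^2$ on the line of integration. Let $\varphi$ be the standard normal density. Dominated convergence gives
$$
Q_d=\int_x^\infty\varphi+o(1),\qquad n\nabla Q_d=\frac{1-\kappa}2\,x\varphi(x)+o(1),
$$
uniformly for bounded $x$. Both quantities are bounded by $Ce^{-x/2}$.

Larger $d$ are negligible. Up to $g^{-1}\ln^2n$, this follows from the monotonicity of the tails of $\Delta Z$. Beyond that point, it follows from (S8).

In (S7), a sum $\sum_{d\text{ odd}}d\,f(x)$ becomes $g^{-1}\int_0^\infty xf(x)\,dx$. Therefore
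$$
E_m\Delta Z\sim\frac{1-\kappa}{4gn},\qquad E_m(\Delta Z)^2\sim\frac1{2g},\qquad E_m|\Delta Z|^j=O(g^{-j/2}).
$$
This proves (S6) and completes Theorem 2(b).

#### 4.4 Superexponential repulsion

Let $h_n=w(n-1)/w(n)$, and take $y_m=\tau_m=h_{2m}$ for $m\ge1$. We verify (S5) with $\nu=1/2$ and $0<q<1$.

The representation by $Q_d$ and the formulas (S8) and (S9) still hold. They give $Q_1(n)=h_n^{-1}(1+O(1/h_{n-1}))$, and $Q_d(n)\le C/(h_n\cdots h_{n-d+1})$.

Expand the drift of $y^q$ in the tail probabilities of $\Delta Z$. The terms with $d\ge3$ contribute at most $y_m^{-2+o(1)}$. Up to relative errors of at most $y_m^{-1+o(1)}$, the two terms with $d=1$ are
$$
\frac{y_{m+1}^q-y_m^q}{h_{2m}}\qquad\text{and}\qquad-\frac{y_m^q-y_{m-1}^q}{h_{2m-1}}.
$$

Put $\zeta=\ln(h_{2m}/h_{2m-1})\asymp m^{\kappa-2}$. Both terms have size $y_m^{q-1+o(1)}$, and the logarithm of the ratio of their sizes is
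$$(2q-1)\zeta+O\big((1+\zeta)/m\big).$$
Since $\zeta\gg1/m$, this proves (S5). Finally $y_{N(t)}=t^{1+o(1)}$, so Lemma 2 gives $\theta=1/2$. This is Theorem 2(c). ∎
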